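\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Nk}{\mathrm{N}_{k/\mathbb{Q}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hst}{h_{\mathrm{st}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A lower bound independent of the number field]
{A lower bound for the N\'eron--Tate height independent of the number field}
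\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \noindent\textsc{R\'esum\'e} : On \'etablit une in\'egalit\'e de type Lang--Silverman dont la constante ne d\'epend pas du corps de nombres, au prix d'un nombre fini d'exceptions sur chaque corps. En dimension 2, le th\'eor\`eme de Pazuki vaut ainsi avec des constantes absolues. La preuve applique le th\'eor\`eme du sous-espace sur la vari\'et\'e ab\'elienne universelle.}

\medskip

{\small \noindent\textsc{Abstract} : We prove an inequality of Lang--Silverman type whose constant does not depend on the number field. Over each field, it holds for all but finitely many principally polarized abelian varieties whose degeneration at a fixed finite set of places is at least a given proportion of the Faltings height. In dimension 2, up to finitely many exceptions, Pazuki's theorem thus holds with absolute constants, and its coefficient $5/3$ can be made arbitrarily small. We deduce torsion bounds independent of the field. The proof applies the Subspace Theorem on the universal abelian variety.}

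\section{The conjecture of Lang and Silverman}

\subsection{Presentation}

Let $k$ be a number field of degree $d$, with set of places $M_k$ and set of archimedean places $M_k^\infty$. The absolute values $|\cdot|_v$ extend the usual ones of $\Q$, and we put $d_v=[k_v:\Q_v]$ and $n_v=d_v/d$. We are interested in how the constant in the following conjecture \cite{Si2} depends on $k$.

\begin{conj}[Lang, Silverman]\label{LS}
For $g\geq1$ there is $c(k,g)>0$ with the following property. If $A/k$ is an abelian variety of dimension $g$, if $\mathcal D$ is an ample symmetric divisor and if the multiples of $P\in A(k)$ are Zariski dense, then
$\hh_{A,\mathcal D}(P)\geq c(k,g)\max\{1,h_{\mathrm F}(A/k)\}$.
\end{conj}

For elliptic curves, J.~Silverman \cite{Si1} settled the case of integral $j$-invariant, and M.~Hindry and J.~Silverman \cite{HS} that of bounded Szpiro ratio. In higher dimension, S.~David \cite{Da} treated the varieties having a period matrix whose size is comparable to their height. The analogue over function fields of characteristic zero is a theorem of N.~Looper and J.~W.~Yap \cite{LY}.

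From now on $A$ carries a principal polarization $\Theta$, and isomorphisms respect it. We write $\hh=\hh_{A,2\Theta}$ and $h(A)=\max\{1,\hst(A)\}$, where $\hst$ is the stable Faltings height. For $v\in M_k^\infty$, let $\tau_v$ be a period matrix in Siegel's fundamental domain, with $\Tr(\Ima\tau_v)$ maximal if there is a choice. Put
\[
\Tr_\infty(A)=\sum_{v\in M_k^\infty}d_v\Tr(\Ima\tau_v),\qquad\text{and, if $g=2$,}\qquad
s_\infty(A)=\prod_{v\in M_k^\infty}|\tau_{12,v}|^{d_v}.
\]
For an integral model $y^2=F(x)$ of a curve of genus 2, put $D=2^8\disc(F)$, where $F$ is regarded as a binary sextic form. Norms to $\Q$ are taken in absolute value. Our starting point is Version~A of \cite[Th\'eor\`eme 1.8]{Pa1}.

\begin{thm}[Pazuki]\label{paz}
Let $A$ be the Jacobian of a curve of genus $2$ over $k$ with a rational Weierstrass point, and assume that $A$ is geometrically simple. Then each $P\in A(k)$ either has order at most $2\cdot10087^{4\cdot3^{16}d}$ or satisfies
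\[
\hh(P)\geq\frac{0.03}{10087^{8\cdot3^{16}d}}\cdot\frac1d\Big(\Tr_\infty(A)-\frac53\log\frac{\Nk(D)}{s_\infty(A)}\Big).
\]
\end{thm}

The best bounds now available are polynomial in $d$. \'E.~Gaudron and G.~R\'emond \cite{GR} count small points explicitly in terms of $d$, the Faltings height and the period lattice at one archimedean place. For semistable $k$-simple $A$ and a point with dense multiples, Z.~Gao and K.~Gu \cite{GG} prove
\begin{equation}\label{gaogu}
\hh(P)\geq \frac{c(g)\,h(A)}{\rho\,\sigma^{2g+2}\,d^{2g+1}(\log d+\rho)^{2g}},
\end{equation}
where $\sigma$ is a Szpiro ratio and $\rho\geq1$ bounds the ratio of the Faltings height to a boundary height (see Corollary \ref{szpiro}). For surfaces the loss is about $d^5$.

A bound valid for every $A$ has to decay with $d$, since points become divisible in extensions. We show that over each field only finitely many varieties are responsible for this decay.

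\subsection{Results}

The expression \emph{almost all $A/k$} means all $A$ outside finitely many $k$-isomorphism classes. These classes may depend on $k$ and on the other data fixed in the statement.

\begin{thm}\label{surfaces}
Let $k$ be a number field and $0<\kappa\leq1$. For almost all geometrically simple Jacobians $A/k$ of curves of genus $2$, for every integral model $y^2=F(x)$ of degree $5$ or $6$ and every $P\in A(k)$, one of the following holds:
\begin{enumerate}[(i)]
\item $[n]P=O$ for an integer $1\leq n\leq5\cdot10^{6}\kappa^{-2}$;
\item $\displaystyle \hh(P)\geq 10^{-17}\kappa^4\cdot\frac1d\Big(\Tr_\infty(A)-\frac{5\kappa}3\log\frac{\Nk(D)}{s_\infty(A)}\Big)$.
\end{enumerate}
\end{thm}

The factor $1/d$ is only the normalization that makes the right side invariant under field extension. Thus for $\kappa=1$ we obtain Theorem \ref{paz} with absolute constants.

This follows from a result in any dimension, which also uses finite places. Let $S$ be a finite set of places containing $M_k^\infty$, and let $s=\Card S$. Put $Y_v=\Ima\tau_v$ for $v\in M_k^\infty$. At a finite place, $Y_v$ is the analogous matrix given by the non-archimedean uniformization (see \S\ref{periods}). The \emph{trace of $A$ along $S$} is
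\[
T_S(A)=\sum_{v\in S}n_v\Tr Y_v .
\]
For $S=M_k^\infty$ it equals $\Tr_\infty(A)/d$. We call an interval $[t,2t]$ with $t>0$ \emph{dyadic}.

\begin{thm}\label{main}
For every $g\geq1$ there are explicit constants $c_1,c_2>0$, depending only on $g$, with the following property. Let $k$ be a number field, let $S$ be as above and let $0<\kappa\leq1$. For almost all $A/k$ of dimension $g$ such that
\begin{equation}\label{hyp}
T_S(A)\geq\kappa\,h(A),
\end{equation}
and for every $P\in A(k)$, one of the following holds:
\begin{enumerate}[(i)]
\item $[n]P$ lies in a proper abelian subvariety of $A_{\bar k}$, for an integer $1\leq n\leq c_1\kappa^{-g}$;
\item $\hh(P)\geq c_2\,\kappa^{2g}\,T_S(A)\geq c_2\,\kappa^{2g+1}h(A)$.
\end{enumerate}
The traces $T_S(A)$ of the exceptions lie in a union of at most $C(g,\kappa)^{s}$ dyadic intervals. For $g=2$ one may take $c_1=5\cdot10^6$ and $c_2=3\cdot10^{-17}$.
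\end{thm}

\begin{exa}\label{family}
Let $A_t$ be the Jacobian of $y^2=x(x-1)(x-2)(x-3)(x-t)$, where $t\neq0,1,2,3$ is an algebraic integer. As $t\to\infty$ the curve acquires a non-separating node, so $\Tr Y_v\gg1+\log^+|t|_v$ at archimedean places. Also $h(A_t)\ll1+h(t)$. Hence \eqref{hyp} holds with an absolute $\kappa$. By \cite{EEHK}, $A_t$ is geometrically simple for all but finitely many $t\in k$. There is therefore one constant $c>0$ such that, for every $k$ and all but finitely many $t\in\mathcal O_k$, the non-torsion points of $A_t(k)$ have height at least $c\,h(A_t)$.
\end{exa}

\begin{rem}
The exceptions cannot be avoided. Let $A$ be geometrically simple and satisfy \eqref{hyp}. An extension of degree at most $m^{2g}$ suffices to obtain a point of order $m$, or to divide a given point by $m$. Both sides of \eqref{hyp} are unchanged when $S$ is replaced by the places above it. So $A$ becomes an exception for large $m$. Taking the $A_t$ with $t\in\Z$ and points of a fixed order $m>c_1\kappa^{-2}$, we see that the height of the exceptions cannot even be bounded in terms of $d$, $s$ and $\kappa$.
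\end{rem}

\begin{rem}
We do not prove Conjecture \ref{LS}, because we cannot remove the hypothesis \eqref{hyp}. What is new is that $c_1$ and $c_2$ depend neither on $k$ nor on $S$. The proof bounds the number of dyadic intervals but does not locate them, so the set of exceptions is not effective.
\end{rem}

The first corollary may be compared with the torsion bound $2^4\cdot10087^{16\cdot3^{16}d}$ of \cite{Pa1}.

\begin{cor}\label{torsion}
There are $c_3,c_4,c_5>0$, depending only on $g$, such that for any $k$, $S$ and $\kappa$ as above, almost all geometrically simple $A/k$ of dimension $g$ satisfying \eqref{hyp} have the following properties:
\begin{enumerate}[(a)]
\item $\Card A(k)_{\mathrm{tors}}\leq c_3\kappa^{-g}$, where one may take $c_3=5\cdot10^8$ if $g=2$;
\item at most $(2/\kappa)^{c_4}$ points $P\in A(k)$ satisfy $\hh(P)\leq c_5\,T_S(A)/\log^5(2/\kappa)$.
\end{enumerate}
\end{cor}

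The degree can also be removed in the whole range of \eqref{gaogu}, with a worse dependence on $\sigma$. For semistable $A$ and a finite place $v$, let $t_v$ be the toric rank and $\Phi_v$ the group of geometric components of the special fibre of the N\'eron model. Put
$\beta(A)=\sum_{t_v>0}(\Card\Phi_v)^{1/t_v}\log\Nk(v)$.

\begin{cor}\label{szpiro}
For $g\geq1$ and $\sigma,\rho\geq1$ there is $c(g,\sigma,\rho)>0$ with the following property. Over any number field $k$, almost all semistable $A/k$ of dimension $g$ such that
\[
\beta(A)\leq\sigma\sum_{v\ \mathrm{finite}} t_v\log\Nk(v),\qquad
h(A)\leq\frac\rho d\big(\beta(A)+\Tr_\infty(A)\big)
\]
satisfy $\hh(P)\geq c(g,\sigma,\rho)\,h(A)$ for every $P\in A(k)$ with dense multiples.
\end{cor}

Finally, Silverman's theorem holds with an absolute constant. Here $\hh_E$ is the canonical height for the divisor $(O)$, and $\mathcal D_E$ is the minimal discriminant.

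\begin{cor}\label{elliptic}
For any $k$ and $S$, almost all elliptic curves $E/k$ with $S$-integral $j$-invariant satisfy, for every non-torsion $P\in E(k)$,
\[
\hh_E(P)\geq10^{-9}\max\Big\{h(j_E),\ \frac1d\log\Nk(\mathcal D_E)\Big\}.
\]
\end{cor}

\subsection{Period matrices and strategy}\label{periods}

Let $\C_v$ be the completion of an algebraic closure of $k_v$. If $v$ is finite, Raynaud's uniformization over $\C_v$ reads $A^{\mathrm{an}}=\widetilde A^{\mathrm{an}}/\Z^{t_v}$. Here $\widetilde A$ is an extension of an abelian variety with good reduction by a torus of dimension $t_v$. The polarization identifies the period lattice $\Z^{t_v}$ with the character group of the torus. Taking $-\log|\cdot|_v$ of the pairing between periods and characters gives a positive definite form on $\Z^{t_v}$. We denote by $2\pi Y_v$ its matrix in a Minkowski reduced basis. If $t_v=0$, then $\Tr Y_v=0$. For an elliptic curve, $2\pi\Tr Y_v=\log^+|j|_v$. At archimedean places we put $t_v=g$.

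Write $Y[u]={}^{\mathrm t}uYu$. By reduction theory there is $\gamma_g\geq1$ such that every Minkowski reduced matrix $Y$ of size $t\leq g$ satisfies
\begin{equation}\label{mink}
Y[u]\geq\gamma_g^{-1}(\Tr Y)\,u_t^2\qquad(u\in\R^t).
\end{equation}
Indeed $Y$ is comparable to its diagonal, whose largest entry is the last. We take $\gamma_1=1$ and $\gamma_2=8/3$, since $Y_{22}-Y_{12}^2/Y_{11}\geq\frac34Y_{22}\geq\frac38\Tr Y$. At archimedean places the eigenvalues of $Y_v$ are bounded below in terms of $g$, and $\Tr Y_v\geq\sqrt3/2$.

The proof begins with an idea going back to D.~Masser and used in \cite{Da,GR,GG}. At a place where $A$ degenerates, many multiples of $P$ fall into a narrow strip, and suitable theta functions are small there. We express this through an interpolation determinant, in the manner of M.~Laurent; such determinants are also the Arakelov--Green functions of \cite{LY}. But different places require different multiples. Choosing the same multiples for all places of $S$ costs a factor exponential in $s$, as in \cite{Pa1}. Using a single place may keep only a fraction $1/s$ of the trace.

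We instead let each place choose its own determinant. Suitable products of these determinants are the coordinates of a $k$-point on a projective variety whose dimension is bounded in terms of $g$. This variety is an image of the universal abelian variety, so it does not move with $A$. At each place of $S$ the point is close to some coordinate hyperplane. The Subspace Theorem then adds up all these contributions, losing only a factor given by the dimension.

Section \ref{local} contains the local estimates, and Section \ref{subspace} the statement from Diophantine approximation. They are combined in Section \ref{global}. Section \ref{faltings} treats curves of genus 2, and Section \ref{corollaries} the corollaries.

\section{Local estimates for a theta determinant}\label{local}

\subsection{Definition}

Let $\mathcal P$ be the rigidified Poincar\'e bundle, viewed on $A\times A$ through the polarization. Its restriction $L$ to the diagonal is defined over $k$. Over $\bar k$ it is $\mathcal O(2\Theta)$, for any symmetric theta divisor. Fix an even integer $a\geq12$ and put
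\[
\mathcal L=L^{\otimes a/2},\qquad V=H^0(A,\mathcal L),\qquad N=\dim V=a^g.
\]
In this section, implied constants depend only on $g$ and $a$.

We give $\mathcal P$ and $\mathcal L$ their canonical metrics at all places. For a $k$-line $\Lambda$ with norms at all places, put $\deg\Lambda=-\sum_vn_v\log\|\xi\|_v$, where $\xi\in\Lambda$ is nonzero. Then $\deg\mathcal L|_Q=\frac a2\hh(Q)$ for $Q\in A(k)$.

On $V_v=V\otimes\C_v$ we use the $L^2$ norm for the Haar probability measure if $v$ is archimedean, and the supremum norm on $A(\C_v)$ if $v$ is finite. In both cases, the norm of $\omega\in\det V_v$ is the infimum of $\prod\|f_i\|_v$ over all expressions $\omega=f_1\wedge\dots\wedge f_N$. For points $Q_1,\dots,Q_N$, let
\[
\Delta(Q_1,\dots,Q_N)\in(\det V)^{-1}\otimes\mathcal L|_{Q_1}\otimes\dots\otimes\mathcal L|_{Q_N}
\]
be the determinant of the evaluation map. For any basis $(f_i)$ of $V_v$, its norm is
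$\|\det(f_i(Q_j))\|_v/\|f_1\wedge\dots\wedge f_N\|_v$.

\begin{prop}[after Bost]\label{bost}
We have $\deg\big((\det V)^{-1}\big)\leq\frac N2h(A)+O(1)$.
\end{prop}

\begin{proof}
We use the following facts from \cite[Theorem 4.10]{Bo}, recalled in \cite[\S3]{Pa2}. Over a finite extension $k'$, the pair $(A,\mathcal L)$ has a Moret-Bailly model, that is, a semistable group scheme with a cubist hermitian extension of $\mathcal L$. One can arrange that any given algebraic point extends to a section; the model then induces the canonical norms at that point. The global sections form a lattice $\mathcal V\subset V\otimes k'$, which is independent of the model and compatible with field extension. For the $L^2$ norms, its normalized degree is
\[
N\Big(-\frac12\hst(A)+\frac14\log\frac N{(2\pi)^g}\Big).
\]
It follows that at a finite place the elements of $\mathcal V$ have norm at most 1 at every algebraic point, hence everywhere by density. A local generator of $\det\mathcal V$ therefore has norm at most 1. So $\deg\det V$ is at least the displayed number.
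\end{proof}

\subsection{Fourier expansions}

\begin{lem}\label{fourier}
Let $v$ be a place with $t=t_v\geq1$, and put $Y=Y_v$. There are a homomorphism $y_v:A(\C_v)\to\R^t/\Z^t$ and an orthogonal decomposition
$V_v=\bigoplus_{u\in(\Z/a\Z)^t}V_u$, with $\dim V_u=a^{g-t}$, such that for $f\in V_u$, $Q\in A(\C_v)$ and $y=y_v(Q)$,
\[
\|f(Q)\|_v\leq\|f\|_v\cdot
\begin{cases}
\det(2aY)^{1/4}\sum_{n\in\Z^t}\exp\big(-\pi aY[n+u/a+y]\big)&\text{if $v$ is archimedean},\\[3pt]
\max_{n\in\Z^t}\exp\big(-\pi aY[n+u/a+y]\big)&\text{if $v$ is finite}.
\end{cases}
\]
If $v$ is finite, $y_v$ vanishes at the points of $A(k_v)$ that reduce to the neutral component of the N\'eron model.
\end{lem}

At a finite place, orthogonality means that $\|\sum f_u\|_v=\max\|f_u\|_v$.

\begin{proof}
Let $v$ be archimedean. Write a complex coordinate of $Q$ as $Z=x+\tau_vy$ with $x,y\in\R^g$, and put $y_v(Q)=y$. Let $V_u$ be the line spanned by
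\[
\theta_u(Z)=\sum_{n\in\Z^g+u/a}\exp\big(\pi i a\,\tau_v[n]+2\pi ia\,{}^{\mathrm t}nZ\big).
\]
Up to a constant factor, which does not affect the statement, the canonical norm is $|\theta_u(Z)|\exp(-\pi aY[y])$. The term of index $n$ has norm $\exp(-\pi aY[n+y])$. Integrating in $x$ and then in $y$ shows that the $\theta_u$ are orthogonal, with squared norm
$\int_{\R^g}\exp(-2\pi aY[y])\,dy=\det(2aY)^{-1/2}$. The inequality follows.

Let $v$ be finite. We use the description of non-archimedean theta functions in \cite[\S5]{BL} and \cite[\S\S3--4]{FRSS}; see \cite{dJS} for the canonical metric. The tropicalization $\widetilde A(\C_v)\to\R^t$ maps the period lattice onto $2\pi Y\Z^t$. Writing it as $2\pi Yy$ defines $y_v$. Points reducing to the neutral component lift to the kernel of the tropicalization.

Let $A'$ be the abelian quotient of $\widetilde A$. The pull-back of $\mathcal L$ to $\widetilde A$ comes from a symmetric bundle $\mathcal L'$ on $A'$, whose class is $a$ times a principal polarization. The canonical metric is the model metric of $\mathcal L'$ multiplied by $\exp(-\pi aY[y])$. Each $f\in V_v$ has an expansion $f=\sum_{m\in\Z^t}f_m$ along the characters of the torus, where $f_m$ is a section of a twist of $\mathcal L'$ by an element of $\mathrm{Pic}^0(A')$. The $f_m$ with $m$ in a set of representatives modulo $a$ can be chosen freely, and they determine the others. So the space $V_u$ of sections involving only indices $m\equiv u$ has dimension $a^{g-t}$.

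Above a given $y$, the supremum of the model norm of $f$ is $\max_m\|f_m\|\exp(-2\pi\,{}^{\mathrm t}mYy)$. The supremum of the canonical norm is therefore
\[
\max_m\ \alpha_m\exp\big(-\pi aY[m/a+y]\big),\qquad\text{where }\alpha_m=\|f_m\|\exp(\pi Y[m]/a).
\]
By invariance under the periods, $\alpha_m$ depends only on $m$ modulo $a$. Taking $y=-m/a$ shows that $\|f\|_v=\max_m\alpha_m$. This gives both the orthogonality and the inequality.
\end{proof}

\subsection{Upper bound at one place}

Let $\phi_v:A(\C_v)\to\R/\Z$ be the last coordinate of $y_v$, with $\phi_v=0$ if $t_v=0$. We write $\langle x\rangle$ for the distance from $x$ to $\Z$.

\begin{prop}\label{onep}
There is $C=C(g,a)>0$ with the following property. Put $\varepsilon_v=C\log(2+\Tr Y_v)$ if $v$ is archimedean and $\varepsilon_v=0$ otherwise. Then for all $Q_1,\dots,Q_N\in A(\C_v)$,
\begin{equation}\label{trivial}
\frac1N\log\|\Delta(Q_1,\dots,Q_N)\|_v\leq\varepsilon_v .
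\end{equation}
If moreover $\langle\phi_v(Q_j)\rangle\leq1/8$ for all $j$, then
\begin{equation}\label{gain}
\frac1N\log\|\Delta(Q_1,\dots,Q_N)\|_v\leq-\frac a{10\gamma_g}\Tr Y_v+\varepsilon_v .
\end{equation}
\end{prop}

\begin{proof}
If $t_v=0$, both statements follow from the ultrametric inequality. Let $t=t_v\geq1$. We prove \eqref{gain}; the same argument with $\psi=0$ gives \eqref{trivial}.

Put $\psi(x)=\max\{0,\langle x\rangle-1/8\}^2$. By \eqref{mink}, for all $n$, $u$ and $j$,
\[
Y_v[n+u/a+y_v(Q_j)]\geq\gamma_g^{-1}(\Tr Y_v)\,\psi(u_t/a).
\]
At an archimedean place, $\sum_n\exp(-\pi Y_v[n+w])$ is bounded in terms of $g$, uniformly in $w\in\R^g$. So at any place Lemma \ref{fourier} gives, for $f\in V_u$,
\begin{equation}\label{row}
\|f(Q_j)\|_v\leq b_v\|f\|_v\exp\big(-\pi(a-1)\gamma_g^{-1}(\Tr Y_v)\,\psi(u_t/a)\big),
\end{equation}
where $b_v=1$ if $v$ is finite and $b_v=O((\Tr Y_v)^{g/4})$ otherwise.

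If $v$ is archimedean, take an orthonormal basis adapted to the $V_u$, and expand the determinant into $N!$ terms. If $v$ is finite, take any basis, decompose each vector along the $V_u$ and expand by multilinearity. A nonzero term has exactly $\dim V_u$ rows from each $V_u$, and the norm of a component is at most that of the vector. We then apply the ultrametric inequality and take the infimum over the bases with a given exterior product.

In both cases each value of $u_t$ occurs in $N/a$ rows. Hence \eqref{row} gives
\[
\frac1N\log\|\Delta\|_v\leq-\pi(a-1)\gamma_g^{-1}(\Tr Y_v)\cdot\frac1a\sum_{i=0}^{a-1}\psi(i/a)+\varepsilon_v .
\]
The function $\psi$ is even and convex on $[0,1/2]$, and $a$ is even. By the trapezoid rule, the average is at least $2\int_0^{1/2}\psi=9/256$. Finally $9\pi(a-1)/256\geq a/10$ for $a\geq12$.
\end{proof}

\section{An application of the Subspace Theorem}\label{subspace}

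For a vector $z$, let $|z|_v=\max_i|z_i|_v$, and let $h(z)=\sum_vn_v\log|z|_v$ be the Weil height. If $z\in\mathbb P^R(k)$ has nonzero coordinates, put
\[
m_S(z)=\sum_{v\in S}n_v\log\frac{\max_i|z_i|_v}{\min_i|z_i|_v}.
\]
The product formula gives
\begin{equation}\label{liouville}
m_S(z)\leq\sum_{i=0}^R\sum_{v\in M_k}n_v\log\frac{|z|_v}{|z_i|_v}=(R+1)h(z).
\end{equation}
We need to replace $R$ by the dimension of a variety containing $z$. We use the following part of the main theorem of \cite{Ev}.

\begin{thm}[Evertse]\label{evertse}
Let $n\geq2$ and $0<\delta<1$. For $v\in S$, let $\ell_{1v},\dots,\ell_{nv}$ be independent linear forms in $n$ variables over $k$, of height at most $h_0$. The nonzero $\xi\in k^n$ such that $h(\xi)\geq h_0$ and
\[
\sum_{v\in S}n_v\sum_{i=1}^n\log\frac{|\ell_{iv}(\xi)|_v}{|\xi|_v}<
\sum_{v\in S}n_v\log|\det(\ell_{1v},\dots,\ell_{nv})|_v-(n+\delta)h(\xi)
\]
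lie in at most $C(n,\delta)^s$ proper subspaces of $k^n$.
\end{thm}

In this statement, norms and heights are Euclidean at the archimedean places. The difference from our normalization is absorbed by the error terms below.

\begin{prop}\label{dioph}
Let $\mathcal Z\subset\mathbb P^R_{\overline\Q}$ be a closed subset of dimension at most $\nu$, and let $\mu>\nu+1$. There is $C=C(\mathcal Z,\mu)$ with the following property. For any $k\subset\overline\Q$ and $S$, consider the $k$-rational points $z$ of $\mathcal Z$ with nonzero coordinates such that
\[
h(z)\geq1\qquad\text{and}\qquad m_S(z)\geq\mu\,h(z).
\]
Their heights lie in a union of at most $C^s$ dyadic intervals.
\end{prop}

The exponent $\nu+1$ and the filtration used below come from P.~Corvaja and U.~Zannier \cite{CZ} and from J.-H.~Evertse and R.~Ferretti \cite{EF1}. Interval results appear in \cite{EF2}. We give a proof of the form that we need.

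\begin{proof}
Constants depend only on $\mathcal Z$ and $\mu$. At the cost of a factor $(R+1)^s$, we fix for each $v\in S$ an index $i_v$ at which $|z_i|_v$ is minimal. Let $\mathcal Y$ be any set of such solutions with at least two points. Let $U_m$ be the space of forms of degree $m$ over $k$, modulo those vanishing on $\mathcal Y$. Put $H(m)=\dim U_m$ and $G(m)=\sum_{0\leq l<m}H(l)$.

\emph{Choice of a degree.} The function $H$ is bounded by the Hilbert function of $\mathcal Z$, so $G(m)=O(m^{\nu+1})$. Put $\mu'=(\mu+\nu+1)/2$. If $mH(m)>\mu'G(m)$ for $1\leq m\leq m_0$, then
\[
G(m_0+1)\geq\prod_{m=1}^{m_0}(1+\mu'/m)\gg m_0^{\mu'}.
\]
This is impossible for a suitable $m_0=m_0(\mathcal Z,\mu)$. So there is $1\leq m\leq m_0$ such that, with $n=H(m)\geq2$,
\begin{equation}\label{growth}
G(m)\geq mn/\mu'.
\end{equation}

\emph{Choice of bases.} As $z_i$ vanishes nowhere on $\mathcal Y$, the subspace $z_i^jU_{m-j}$ of $U_m$ has dimension $H(m-j)$. It is spanned by monomials divisible by $z_i^j$. Completing bases successively for $j=m,\dots,0$, we obtain a basis $\mathcal B_i$ of $U_m$ made of monomials whose exponents in $z_i$ add up to at least $\sum_{j=1}^mH(m-j)=G(m)$. By \eqref{growth}, each $z\in\mathcal Y$ satisfies
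\begin{equation}\label{monomials}
\sum_{v\in S}n_v\sum_{f\in\mathcal B_{i_v}}\log\frac{|f(z)|_v}{|z|_v^m}\leq-G(m)\,m_S(z)\leq-\frac{\mu}{\mu'}\,nm\,h(z).
\end{equation}

\emph{Linear forms.} Put $\xi(z)=(f(z))_{f\in\mathcal B_0}$. These vectors span $k^n$. By Northcott's theorem there is a least $t\geq1$ such that those with $h(z)\leq t$ already span $k^n$. On $\mathcal Y$, each monomial $f$ of degree $m$ equals a linear form $\ell_f(\xi)$. Applying Cramer's rule at $n$ points of height at most $t$, we see that the coefficients of the $\ell_f$ have height $O(t)$. Their number is $O(1)$. It follows that
\[
\sum_{v\in M_k}n_v\big|\log|\xi(z)|_v-m\log|z|_v\big|=O(t),\qquad h(\xi(z))=m\,h(z)+O(t).
\]
The $R+1$ determinants $\det(\ell_f)_{f\in\mathcal B_i}$ are nonzero and have height $O(t)$. So the determinant term in Theorem \ref{evertse} is $O(t)$, whatever $S$ is.

Put $\delta=\min\{1/2,\mu/\mu'-1\}$. Since $n\geq2$, inequality \eqref{monomials} gives
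\[
\sum_{v\in S}n_v\sum_{f\in\mathcal B_{i_v}}\log\frac{|\ell_f(\xi)|_v}{|\xi|_v}\leq-(n+2\delta)h(\xi)+O(t).
\]
Theorem \ref{evertse} therefore applies to all $z\in\mathcal Y$ with $h(z)>C_1t$, for a suitable constant $C_1$. The corresponding vectors $\xi(z)$ lie in at most $C_2^s$ proper subspaces. By the choice of $t$, those with $h(z)<t$ lie in one more proper subspace.

\emph{Induction.} Apart from points of height in $[t,C_1t]$, the set $\mathcal Y$ is thus a union of at most $C_2^s+1$ subsets. For each of them, the integer $\sum_{l\leq m_0}H(l)$ is strictly smaller than for $\mathcal Y$. We repeat the argument with every subset that has at least two points. The number of successive steps is bounded in terms of $\mathcal Z$ and $\mu$, and a single point needs one interval. This proves the proposition.
\end{proof}

\section{Global lower bound for the N\'eron--Tate height}\label{global}

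In view of the corollaries, we work with several points. Fix integers $g,r,X\geq1$ and a real number $0<\kappa\leq1$. Put
\begin{equation}\label{param}
e=\frac{r(r+1)}2,\qquad\nu=\frac{g(g+1)}2+rg,\qquad\Omega=10\gamma_g(e+1)(\nu+2).
\end{equation}
Let $a$ be the least even integer with $a\geq\Omega/\kappa$, so that $80\leq a\leq(\Omega+2)/\kappa$. For $\mathbf P=(P_1,\dots,P_r)\in A(k)^r$ and $x\in\Z^r$, write $x\cdot\mathbf P=\sum[x_i]P_i$.

\begin{defin}\label{exc}
The pair $(A,\mathbf P)$ is \emph{exceptional} if there is a finite set $S'$ of places outside $S$, at each of which all the $P_i$ reduce to the neutral component of the N\'eron model, such that the following hold with $T=T_{S\cup S'}(A)$:
\begin{enumerate}
\item[(E1)] $T\geq\kappa\,h(A)$;
\item[(E2)] $\hh(P_i)\leq T/\big(\Omega(grX)^2\big)$ for all $i$;
\item[(E3)] for every proper abelian subvariety $B$ of $A_{\bar k}$, the set $\Gamma=\{x\cdot\mathbf P: x\in\{0,\dots,X\}^r\}$ meets more than $8g\cdot g!\,a^g$ cosets of $B$.
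\end{enumerate}
\end{defin}

The set $S'$ may vary with the pair. It will be empty except in the proof of Corollary \ref{szpiro}.

\begin{thm}\label{tech}
For any $k$ and $S$, the numbers $T$ attached to exceptional pairs lie in a union of at most $C(g,r,X,\kappa)^s$ dyadic intervals. There are only finitely many exceptional pairs up to $k$-isomorphism.
\end{thm}

\subsection{Zero lemma and pigeonhole principle}

The next lemma is a simple case of the zero estimates of Masser--W\"ustholz and Philippon \cite{Ph}. We recall the argument. Write $\Sigma(j)$ for the set of sums of $j$ elements of $\Sigma$, with $\Sigma(0)=\{O\}$.

\begin{lem}\label{zero}
Let $\Sigma\subset A(k)$ be a finite set containing $O$. If a nonzero $f\in V$ vanishes on $\Sigma(g)$, then $\Sigma$ meets at most $g!\,a^g$ cosets of some proper abelian subvariety $B$ of $A_{\bar k}$.
\end{lem}

\begin{proof}
Let $Z$ be the zero set of $f$, and put $Z_j=\bigcap_{Q\in\Sigma(j)}(Z-Q)$. Then $Z=Z_0\supset\dots\supset Z_g\ni O$, so $\dim Z_j=\dim Z_{j+1}$ for some $j<g$. Let $W$ be a geometric irreducible component of $Z_{j+1}$ of this dimension. The neutral component $B$ of its stabilizer is a proper abelian subvariety.

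The set $Z'=\{Q: Q+W\subset Z_j\}$ contains $\Sigma$. For $Q\in Z'$, the translate $Q+W$ is one of the finitely many components of $Z_j$. Hence $Z'$ is a finite union of cosets of $B$.

Also, $Z'=\bigcap_{w\in W}(Z_j-w)$ is an intersection of translates of $Z$. Cutting an irreducible variety by such a translate either leaves it unchanged, or replaces it by varieties whose $\mathcal L$-degrees add up to at most its own. So $Z'$ has at most $\deg_{\mathcal L}A=g!\,a^g$ components.
\end{proof}

Let $\mathcal I$ be the finite set of $N$-tuples of vectors in $\{-gX,\dots,gX\}^r$. For $I=(x^{(1)},\dots,x^{(N)})\in\mathcal I$, put
\[
\Delta_I=\Delta(x^{(1)}\cdot\mathbf P,\dots,x^{(N)}\cdot\mathbf P).
\]

\begin{prop}\label{pigeon}
Assume {\rm(E3)}. For each place $v$ there is $I_v\in\mathcal I$ such that $\Delta_{I_v}$ is nonzero and satisfies \eqref{gain} at $v$.
\end{prop}

\begin{proof}
Divide $\R/\Z$ into $8g$ arcs of equal length, and partition $\Gamma$ according to the arc containing the value of $\phi_v$. Let $\Sigma$ be the set of differences of two points in the same part. For each proper $B$, some part meets more than $g!\,a^g$ cosets of $B$, and hence so does $\Sigma$. By Lemma \ref{zero}, evaluation on $\Sigma(g)$ is injective on $V$. So some $N$ points of $\Sigma(g)$ have nonzero determinant. Every $Q\in\Sigma(g)$ has the form $x\cdot\mathbf P$ with $|x_i|\leq gX$, and satisfies $\langle\phi_v(Q)\rangle\leq1/8$.
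\end{proof}

\subsection{Passing to the universal family}\label{universal}

Let $\mathcal J=\{I\in\mathcal I:\Delta_I\neq0\}$. The number of possibilities for $\mathcal J$ depends only on $g,r,X,\kappa$, so we may treat each one separately. From now on $\mathcal J$ is fixed and nonempty.

The $\Delta_I$ belong to different lines. Let $q_I$ be the symmetric $r\times r$ matrix with entries $(q_I)_{ij}=\sum_lx^{(l)}_ix^{(l)}_j$. The biadditivity of $\mathcal P$ gives canonical isomorphisms
$L|_{x\cdot\mathbf P}\simeq\bigotimes_{i,j}\mathcal P|_{(P_i,P_j)}^{\otimes x_ix_j}$, which are isometric at all places. Thus
\begin{equation}\label{line}
\Delta_I\in(\det V)^{-1}\otimes\bigotimes_{i,j}\mathcal P|_{(P_i,P_j)}^{\otimes a(q_I)_{ij}/2}.
\end{equation}

\begin{lem}\label{centroid}
There are integers $M\geq1$ and $m_{IJ}\geq0$, for $I,J\in\mathcal J$, depending only on $\mathcal J$, such that
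\[
\sum_Jm_{IJ}=M,\qquad m_{II}\geq\frac M{e+1},\qquad\sum_Jm_{IJ}\,q_J\ \text{ is independent of $I$}.
\]
\end{lem}

\begin{proof}
The convex hull $\Pi$ of the $q_J$ is a rational polytope of dimension at most $e$, and its centroid $q$ is rational. By Minkowski's inequality for the centroid of a convex body, the point $q'=q+(q-q_I)/e$ lies in $\Pi$. (For $r=1$ this is the symmetry of a segment about its midpoint.) Write $q'$ as a rational convex combination of the $q_J$. Substitute it in $q=(q_I+eq')/(e+1)$, and clear denominators.
\end{proof}

For $I\in\mathcal J$, put
\[
z_I=\prod_{J\in\mathcal J}\Delta_J^{m_{IJ}}.
\]
By \eqref{line} and Lemma \ref{centroid}, the $z_I$ are nonzero elements of one normed $k$-line $\Lambda$. They define a point $z\in\mathbb P^R(k)$, where $R+1=\Card\mathcal J$.

\begin{lem}\label{fixed}
The point $z$ lies in a closed subset $\mathcal Z\subset\mathbb P^R_{\overline\Q}$ of dimension at most $\nu$, which depends only on $g,r,a$ and $\mathcal J$.
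\end{lem}

\begin{proof}
Let $\mathcal X\to\mathcal A_{g,3}$ be the universal principally polarized abelian scheme with level 3 structure over $\overline\Q$. Its $r$-th fibre power $\mathcal X^r$ has dimension $\nu$. The bundles $\mathcal P$ and $\mathcal L$ and the biadditivity isomorphisms exist in families. The direct image of $\mathcal L$ is locally free and commutes with base change. So the $z_I$ are the values of sections of one line bundle on $\mathcal X^r$, at any point representing $(A,\mathbf P)$. These sections define a morphism to $\mathbb P^R$ on the open set where none of them vanishes. Let $\mathcal Z$ be the closure of its image.
\end{proof}

The level structure serves only to define $\mathcal Z$. The point $z$ is rational over $k$ itself, as Proposition \ref{dioph} requires.

\subsection{Finiteness of the exceptions: proof of Theorem \ref{tech}}

\begin{proof}
Constants depend only on $g,r,X,\kappa$. Let $(A,\mathbf P)$ be exceptional, and put
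\[
U=\frac{MNa\,T}{\Omega},\qquad w_v=\frac{MNa}{10\gamma_g(e+1)}\Tr Y_v .
\]
By \eqref{param}, we have $\sum_{v\in S\cup S'}n_vw_v=(\nu+2)U$. Since $\sum_{v\mid\infty}n_v=1$, concavity of the logarithm gives $\sum_vn_v\varepsilon_v=O(\log(2+T))$.

\emph{The height of $z$.} If $|x_i|\leq gX$ for all $i$, then $\hh(x\cdot\mathbf P)\leq T/\Omega$ by (E2). By (E1), we have $h(A)\leq T/\kappa\leq aT/\Omega$. Each $z_I$ is a product of $M$ determinants, so Proposition \ref{bost} gives
\begin{equation}\label{degree}
\deg\Lambda\leq MN\Big(\frac a2\cdot\frac T\Omega+\frac{h(A)}2\Big)+O(1)\leq U+O(1).
\end{equation}
Put $\lambda_v=\max_I\log\|z_I\|_v$. By \eqref{trivial}, $\lambda_v\leq MN\varepsilon_v$ at every place. Hence
\begin{equation}\label{height}
h(z)=\deg\Lambda+\sum_{v\in M_k}n_v\lambda_v\leq U+O(\log(2+T)).
\end{equation}

\emph{The proximity of $z$.} For $v\in S$, the determinant $\Delta_{I_v}$ of Proposition \ref{pigeon} occurs at least $M/(e+1)$ times in $z_{I_v}$. Applying \eqref{gain} to these factors and \eqref{trivial} to the others, we get
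\[
\log\|z_{I_v}\|_v\leq-w_v+MN\varepsilon_v .
\]
Therefore $m_S(z)\geq\sum_{v\in S}n_v(\lambda_v+w_v)-O(\log(2+T))$.

Outside $S$ we have $\lambda_v\leq0$. If $v\in S'$, then $\phi_v(P_i)=0$ for all $i$, so every $\Delta_J$ satisfies \eqref{gain} and $\lambda_v\leq-w_v$. The equality in \eqref{height} then gives
\[
\sum_{v\in S}n_v\lambda_v\geq h(z)-\deg\Lambda+\sum_{v\in S'}n_vw_v .
\]
Together with \eqref{degree}, this yields
\begin{equation}\label{key}
m_S(z)\geq(\nu+1)U+h(z)-O(\log(2+T)).
\end{equation}

\emph{The intervals.} Suppose that $T$ exceeds a sufficiently large constant $T_0$. Since $U$ is a fixed positive multiple of $T$, inequalities \eqref{height}, \eqref{key} and \eqref{liouville} give
\[
m_S(z)\geq\Big(\nu+\frac32\Big)h(z),\qquad1\leq\frac U{R+1}\leq h(z)\leq2U.
\]
By Lemma \ref{fixed} and Proposition \ref{dioph}, the heights $h(z)$ lie in at most $C^s$ dyadic intervals. After increasing $C$, the same holds for the numbers $T$. The remaining range $\sqrt3/2\leq T\leq T_0$ needs $O(1)$ intervals.

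\emph{Finiteness.} For fixed $k$ and $S$, the number $T$ is now bounded. So are $h(A)$ and the $\hh(P_i)$, by (E1) and (E2). By the Northcott property of the Faltings height \cite{Fa,Pa2}, the varieties $A$ fall into finitely many $\bar k$-isomorphism classes. Fix $A_0/k$ in one class. Any other member becomes isomorphic to $A_0$ over an extension of degree at most $\Card\mathrm{Aut}(A_{0,\bar k})$. Northcott's theorem on $A_0$ then leaves finitely many pairs up to $\bar k$-isomorphism.

It remains to see that an exceptional pair has no automorphism $\zeta\neq1$ over $\bar k$. An isomorphism between two exceptional pairs is then unique, and hence defined over $k$. Such a $\zeta$ would have finite order. Let $B\neq A$ be the neutral component of $\ker(1-\zeta)$. Then $1-\zeta$ induces an isogeny of $A/B$. Its degree is at most $2^{2g}$, because the eigenvalues of $\zeta$ are roots of unity. Its kernel contains the image of $\Gamma$, which contradicts (E3).
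\end{proof}

\subsection{Global lower bound: proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}
Take $r=1$, so that $\Omega=10\gamma_g(g^2+3g+4)$, and take $X=8g\cdot g!\,a^g$. Put
\[
c_1=8g\cdot g!\,(\Omega+2)^g,\qquad c_2=\frac1{g^2\,\Omega\,c_1^2}.
\]
Then $X\leq c_1\kappa^{-g}$. Suppose that $A$ satisfies \eqref{hyp} and that $P$ satisfies neither (i) nor (ii). As (i) fails, the points $O,P,\dots,[X]P$ are distinct modulo every proper $B$, which gives (E3). As (ii) fails, (E2) holds with $S'=\emptyset$. So $(A,P)$ is exceptional, and Theorem \ref{tech} applies.

For $g=2$ we find $\Omega=1120/3$, $c_1<4.6\cdot10^6$ and $c_2>3\cdot10^{-17}$. For $g=1$ we find $\Omega=80$, $c_1=656$ and $c_2>2.9\cdot10^{-8}$.
\end{proof}

\section{The Faltings height in dimension 2}\label{faltings}

Let $A$ be the Jacobian of a curve of genus 2 with integral model $y^2=F(x)$. Put
\[
T=\frac1d\Tr_\infty(A),\qquad\ell=\frac1d\log\frac{\Nk(D)}{s_\infty(A)}.
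\]

\subsection{Upper bound}

The following is a variant of \cite[Th\'eor\`eme 1.13]{Pa1}, with no hypothesis above 2.

\begin{lem}\label{hF}
We have $5\hst(A)\leq\pi T+\ell+O(1)$, with an absolute implied constant.
\end{lem}

\begin{proof}
Both sides are invariant under field extension, so we may assume that the curve is semistable. The equation defines a double cover of $\mathbb P^1_{\mathcal O_k}$. The sections of its dualizing sheaf have the basis $dx/2y$, $x\,dx/2y$. By the trace map from a regular model dominating this cover, the lattice they span contains the N\'eron lattice. Their exterior product $\alpha$ therefore has norm at least 1 at every finite place, and
\[
\hst(A)\leq-\sum_{v\mid\infty}n_v\log\|\alpha\|_v .
\]

Let $\chi(\tau)$ be the product of the squares of the ten even theta constants. The tensor $D\alpha^{\otimes10}$ does not depend on the equation. At an archimedean place, its norm is an absolute constant times $|\chi(\tau_v)|(\det Y_v)^5$, by \cite[Proposition 3.3]{Lo}. On the fundamental domain we have $\det Y\geq9/16$, and by \cite[\S4.3.2]{Pa1},
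\[
|\chi(\tau)|\gg\min\{1,\pi|\tau_{12}|\}^2\exp\big(-2\pi(\Tr Y-Y_{12})\big)\geq|\tau_{12}|^2\exp(-2\pi\Tr Y).
\]
The last step uses $Y_{12}\geq0$ and $|\tau_{12}|\leq\frac12+Y_{12}$. We obtain
\[
10\hst(A)\leq2\pi T+\frac1d\log\Nk(D)-\frac2d\log s_\infty(A)+O(1).
\]
Since $\log\Nk(D)\geq0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{surfaces}}

\begin{proof}
From $\log|\tau_{12}|\leq Y_{12}\leq\frac14\Tr Y$ we get $-\ell\leq\frac1d\log s_\infty(A)\leq T/4$. Suppose that $P$ satisfies neither (i) nor (ii). Since $\hh(P)\geq0$, we have
\[
0<T-\frac{5\kappa}3\ell\leq\frac{17}{12}T .
\]
In particular $\hh(P)<3\cdot10^{-17}\kappa^4T$. Lemma \ref{hF} gives
\[
\kappa\,\hst(A)\leq\frac15\Big(\pi+\frac35\Big)T+O(1)\leq\frac34T+O(1).
\]
If $T$ exceeds an absolute constant $T_1$, then $T\geq\kappa h(A)$. As $A$ is geometrically simple, it is then one of the exceptions in Theorem \ref{main} for $S=M_k^\infty$.

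If $T\leq T_1$, then $\frac1d\log\Nk(D)\leq3T_1/(5\kappa)+T_1/4$. So $A$ has good reduction outside a fixed finite set of places. By \cite{Fa}, there are finitely many such $A$.
\end{proof}

\section{Corollaries}\label{corollaries}

\subsection{Torsion and small points: proof of Corollary \ref{torsion}}

\begin{proof}
Here $B=0$ is the only proper abelian subvariety.

For (a), take $r=2g$ and $X=8g\cdot g!\,a^g$, and let $P_1,\dots,P_{2g}$ generate $A(k)_{\mathrm{tors}}$. Suppose that this group has more than $X$ elements. Then so has $\Gamma$, because either some $P_i$ has order greater than $X$ or $\Gamma$ is the whole group. The pair is therefore exceptional. So we may take $c_3=8g\cdot g!\,(\Omega+2)^g$. For $g=2$ we have $\Omega=11440/3$ and $c_3<5\cdot10^8$.

For (b), take $X=1$. Let $r$ be the least integer such that $2^r>8g\cdot g!\,a^g$, where $a$ depends on $r$ through \eqref{param}. As $\Omega\ll_gr^3$, we have $r\ll_g\log(2/\kappa)$ and $\Omega(gr)^2\ll_g\log^5(2/\kappa)$. Among the points of height at most $T_S(A)/(\Omega(gr)^2)$, choose a maximal family whose subset sums are all distinct. By Theorem \ref{tech}, it has fewer than $r$ members for almost all $A$. By maximality, every point below this height is a combination of the members with coefficients in $\{-1,0,1\}$. So there are at most $3^r$ such points.
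\end{proof}

\subsection{Bounded Szpiro ratio: proof of Corollary \ref{szpiro}}

\begin{proof}
Take $S=M_k^\infty$. Let $S'$ be the set of places of bad reduction with $(\Card\Phi_v)^{1/t_v}\leq2g\sigma$. Put $\mathfrak f=\sum t_v\log\Nk(v)$, summed over all finite places. The places outside $S'$ contribute at most $\beta(A)/(2\sigma)\leq\mathfrak f/2$ to this sum. So those of $S'$ contribute at least $\mathfrak f/2\geq\beta(A)/(2\sigma)$.

By semistability, $2\pi d_vY_v/\log\Nk(v)$ is a positive definite integral matrix, so its trace is at least $t_v$. Hence
\[
T_{S\cup S'}(A)\geq\frac1d\Big(\Tr_\infty(A)+\frac{\beta(A)}{4\pi\sigma}\Big)\geq\kappa\,h(A),\qquad\text{with }\kappa=\frac1{4\pi\sigma\rho}.
\]
Let $m=\lfloor(2g\sigma)^g\rfloor$. The point $[m!]P$ has dense multiples and reduces to the neutral component at every place of $S'$. Apply Theorem \ref{tech} to it, with the parameters of \S\ref{proofmain}. For almost all $A$ we obtain $\hh(P)\geq c_2\kappa^{2g+1}h(A)/(m!)^2$.
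\end{proof}

\subsection{Elliptic curves: proof of Corollary \ref{elliptic}}

\begin{proof}
Put $\delta=\frac1d\log\Nk(\mathcal D_E)$. Only finitely many curves over $k$ have $\max\{h(j_E),\delta\}$ below a given bound, so we may assume that this maximum is large. The implied constants below are absolute.

Suppose first that $\delta\leq2h(j_E)$. As $j_E$ is $S$-integral, $2\pi T_S(E)=h(j_E)+O(1)$. Also $12\hst(E)\leq h(j_E)+O(1)$. So \eqref{hyp} holds with $\kappa=1$. For almost all $E$, Theorem \ref{main} gives
\[
\hh_E(P)=\tfrac12\hh(P)\geq1.45\cdot10^{-8}\,T_S(E)\geq2\cdot10^{-9}h(j_E),
\]
which suffices.

Suppose now that $\delta>2h(j_E)$. We argue as in \cite{Si1}, with the local heights $\widehat\lambda_v$ of \cite[VI.3--4]{Si3}. At a finite place without split multiplicative reduction, $[12]P$ reduces to the neutral component, and $\widehat\lambda_v([12]P)\geq-\frac1{12}\log|\mathcal D_E|_v$. At a split multiplicative place, $\widehat\lambda_v\geq-\frac1{24}\log|j_E|_v$ and $|j_E|_v=|\mathcal D_E|_v^{-1}$. At an archimedean place, $\widehat\lambda_v\geq-\frac1{24}\log^+|j_E|_v-O(1)$. Summing over all places gives
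\[
144\,\hh_E(P)\geq\frac\delta{12}-\frac{h(j_E)}8-O(1)\geq\frac\delta{48}-O(1),
\]
and the result follows because $\delta$ is large.
\end{proof}

\begin{thebibliography}{EEHK}

\bibitem[BL]{BL} S.~Bosch, W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991), 653--698.

\bibitem[Bo]{Bo} J.-B.~Bost, \emph{Intrinsic heights of stable varieties and abelian varieties}, Duke Math. J. 82 (1996), 21--70.

\bibitem[CZ]{CZ} P.~Corvaja, U.~Zannier, \emph{On a general Thue's equation}, Amer. J. Math. 126 (2004), 1033--1055.

\bibitem[Da]{Da} S.~David, \emph{Minorations de hauteurs sur les vari\'et\'es ab\'eliennes}, Bull. Soc. Math. France 121 (1993), 509--544.

\bibitem[dJS]{dJS} R.~de Jong, F.~Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, Compos. Math. 158 (2022), 1--32.

\bibitem[EEHK]{EEHK} J.~Ellenberg, C.~Elsholtz, C.~Hall, E.~Kowalski, \emph{Non-simple abelian varieties in a family: geometric and analytic approaches}, J. London Math. Soc. 80 (2009), 135--154.

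\bibitem[Ev]{Ev} J.-H.~Evertse, \emph{An improvement of the quantitative Subspace theorem}, Compositio Math. 101 (1996), 225--311.

\bibitem[EF1]{EF1} J.-H.~Evertse, R.~Ferretti, \emph{A generalization of the Subspace Theorem with polynomials of higher degree}, in Diophantine Approximation, Dev. Math. 16, Springer, 2008, 175--198.

\bibitem[EF2]{EF2} J.-H.~Evertse, R.~Ferretti, \emph{A further improvement of the Quantitative Subspace Theorem}, Ann. of Math. 177 (2013), 513--590.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem[FRSS]{FRSS} T.~Foster, J.~Rabinoff, F.~Shokrieh, A.~Soto, \emph{Non-Archimedean and tropical theta functions}, Math. Ann. 372 (2018), 891--914.

\bibitem[GG]{GG} Z.~Gao, K.~Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285.

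\bibitem[GR]{GR} \'E.~Gaudron, G.~R\'emond, \emph{Nombre de petits points sur une vari\'et\'e ab\'elienne}, J. Inst. Math. Jussieu (2025).

\bibitem[HS]{HS} M.~Hindry, J.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988), 419--450.

\bibitem[Lo]{Lo} P.~Lockhart, \emph{On the discriminant of a hyperelliptic curve}, Trans. Amer. Math. Soc. 342 (1994), 729--752.

\bibitem[LY]{LY} N.~Looper, J.~W.~Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem[Pa1]{Pa1} F.~Pazuki, \emph{Minoration de la hauteur de N\'eron-Tate sur les surfaces ab\'eliennes}, Manuscripta Math. 142 (2013), 61--99; arXiv:0812.2854.

\bibitem[Pa2]{Pa2} F.~Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France 140 (2012), 19--49.

\bibitem[Ph]{Ph} P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986), 355--383.

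\bibitem[Si1]{Si1} J.~Silverman, \emph{Lower bound for the canonical height on elliptic curves}, Duke Math. J. 48 (1981), 633--648.

\bibitem[Si2]{Si2} J.~Silverman, \emph{Lower bounds for height functions}, Duke Math. J. 51 (1984), 395--403.

\bibitem[Si3]{Si3} J.~Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Math. 151, Springer, 1994.

\end{thebibliography}

\end{document}
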